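# Provable particle production in meson collisions on the quantum Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that collisions in confining spin chains can produce new particles. We prove this for the Ising chain in transverse and longitudinal fields near its string-breaking resonance. The proof treats the full Hamiltonian, in infinite volume and at infinite time. We first show that the scattering states converge at weak transverse field to those of a second-order effective model. We then solve the resonant 3+1 collision in closed form and find that it produces no new particles asymptotically. Production does occur when a light meson hits a weakly bound exotic meson, and two stable particles become three. We obtain the limiting probability explicitly. It exceeds 99% at the maximal projectile velocity and can be tuned arbitrarily close to one.

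*Introduction.—* The conversion of kinetic energy into new particles is the central event in a collider. Spin chains offer a small-scale version, because a longitudinal field confines the domain walls of the Ising ferromagnet into mesons [1,2].

Karpov, Zhu, Heller and Heyl [3] proposed colliding these mesons at the resonance $h_z=J$. Their finite-time simulations, mostly of a second-order effective model, showed slowly decaying products in a 3+1 collision and the break-up of an exotic bound state. Surace and Lerose [4] reduced meson scattering to an infinite linear system in the large-mass limit, where the number of mesons is conserved. Inelastic probabilities in Ising models have also been obtained from formal perturbation theory [5] and matrix product states [6,7], and evidence of production has been seen on quantum hardware [8]. Rigorous work constructs scattering states for gapped spin systems [9,10] but does not evaluate inelastic amplitudes. To our knowledge, no production probability has been proved for the full chain.

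Here we prove one, in three steps. Theorem 1 shows that the limits of infinite time and weak transverse field commute. Theorem 2 solves the resonant two-body collisions. Theorem 3, the main result, gives the probability of a $2\to3$ process. Proofs are in the Supplementary Materials.

*Setup.—* On the infinite chain, let

$$H=-J\sum_i\sigma^z_i\sigma^z_{i+1}-h_x\sum_i\sigma^x_i-h_z\sum_i\sigma^z_i .\tag{1}$$

We set $J=1$ and parametrize the resonance window by a fixed real number $\Lambda$:

$$h_x=g,\qquad h_z=1+\frac{(\Lambda+2)g^2}{12},\qquad \tau=\frac{g^2}{3}.\tag{2}$$

The detuning of Ref. [3] is $\tau\Lambda$, and $h_z=J$ corresponds to $\Lambda=-2$.

Write $1$ for a down spin and $0$ for an up spin. An $n$-meson is a maximal string of $n$ down spins, and $N$ counts all down spins. The classical excitation energy is $H_0=2N+4\,\#(\text{mesons})$.

For small $g$, a quasi-local, translation-invariant change of basis maps the vacuum exactly to the all-up state $\Omega$. Up to a constant, it gives

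$$H=H_0+\tau\,(H_2+gW),\qquad [H_0,H_2]=0 .\tag{3}$$

The remainder $W$ annihilates $\Omega$ and decays exponentially, uniformly in $g$. The operator $H_2$ has the diagonal part

$$\tfrac{\Lambda}{2}N+4\,\#(011)+4\,\#(101),\tag{4}$$

where $\#$ counts occurrences of a pattern. Its off-diagonal elements are

$$0100\overset{-1}{\longleftrightarrow}0010,\qquad 1011\overset{+3}{\longleftrightarrow}1101,\qquad 1001\overset{-3}{\longleftrightarrow}1111 .\tag{5}$$

These are the hopping, string-exchange and fusion terms of Ref. [3]; see also Ref. [11]. Our contact repulsion is $4g^2/3$, whereas the preprint of Ref. [3] prints $3g^2/2$. We check our value against its numerics below. Under $H_2$, a 1-meson has kinetic energy $-2\cos k$, and isolated 2- and 3-mesons are static.

*Collision protocol.—* By a *particle* we mean a smooth branch $e(K)$ of isolated simple eigenvalues of $H_2$ at momentum $K$, within one eigenspace $H_0=\mathcal E$. The momentum ranges over a compact interval or the whole Brillouin zone. The 1-, 2- and 3-mesons are particles, and so are the exotic bound states found below.

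We identify a configuration with its finite set $X$ of down spins. Define $|X\rangle\star|Y\rangle=|X\cup Y\rangle$ if $\operatorname{dist}(X,Y)\ge2$, and zero otherwise.

**Theorem 1.** *Take $\nu$ particles with smooth momentum wave functions $f_i$. Suppose that the velocities $e_i'(K)$, $K\in\operatorname{supp}f_i$, lie in pairwise disjoint closed intervals. For sufficiently small $g$ the following hold.*

*(i) Each particle continues to an isolated simple eigenvalue $\mathcal E+\tau e_g(K)$ of the full chain, with $e_g\to e$ as $g\to0$.*

*(ii) If $\psi_i(t)$ are the exact one-particle packets, the limits*

$$\Psi_g^\pm=\lim_{t\to\pm\infty}e^{iHt}\,\psi_1(t)\star\cdots\star\psi_\nu(t)\tag{6}$$

*exist. For either sign, such states have the scalar products of free bosons.*

*(iii) As $g\to0$, $\Psi^\pm_g$ converge in norm to the corresponding states $\Psi_0^\pm$ of $H_2$.*

The probability of an outgoing channel is $\|\Pi^+\Psi_g^-\|^2$. Here the incoming state is normalized, and $\Pi^+$ projects on the closed span of the outgoing states with the given particle content. In every result below, time is sent to infinity first.

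*Resonant collision.—* Let a 1-meson with momentum $k\in(0,\pi)$ hit an $n$-meson with momentum $q$, where $n=2$ or $3$. Put $K=k+q$ and $E=-2\cos k$. The projectile can cross the target by string exchange or by fusing into an $(n+3)$-meson. The two routes displace the target by different distances, so their interference depends on $K$.

Eliminating the contact configurations leaves a matrix

$$\Sigma(E,K)=\begin{pmatrix}D&O\\ \bar O&D\end{pmatrix}.$$

For $n=2$,

$$D=\frac{E-4}{Q}+Z,\qquad O=\frac{3e^{iK}}{Q}+Z,\qquad Q=(E-1)(E-7),\qquad Z=\frac9{E-\Lambda}.\tag{7}$$

For $n=3$,

$$\begin{gathered}D=\frac{E^2-12E+23}{Q}+Z,\qquad O=\frac{9e^{iK}}{Q}+Z,\\ Q=(E-4)(E^2-12E+14),\qquad Z=\frac{9}{E-\Lambda-9/(E-4)}.\end{gathered}\tag{8}$$

The transmission probability is

$$T_n(k,K)=\frac{4|O|^2\sin^2k}{\big|(D+e^{-ik})^2-|O|^2\big|^2}.\tag{9}$$

**Theorem 2.** *Fix $\Lambda$ and normalized smooth packets $f_1,f_n$, with $\operatorname{supp}f_1\subset(0,\pi)$. As $g\to0$, the transmission probability in the full chain tends to*

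$$\int\frac{dk\,dq}{(2\pi)^2}\,|f_1(k)|^2|f_n(q)|^2\,T_n(k,k+q),$$

*and the reflection probability tends to its complement. For small $g$, the amplitude into any other set of stable particles is exactly zero.*

Thus the 2- and 6-meson signal of the 3+1 collision, seen to decay slowly in Ref. [3], contains no asymptotic reaction products. A separated pair of 2-mesons lies $2\tau$ above the top of the 1+3 continuum, to leading order, for every $\Lambda$.

*Inelastic collision with exotic meson.—* A 1-meson and an $n$-meson can bind into an exotic meson, denoted $(n+3)^+$ as in Ref. [3]. Away from the poles of $\Sigma$, the bound-state energies are $E=-z-1/z$, where

$$D\pm|O|=-1/z,\qquad 0<|z|<1 .\tag{10}$$

For $n=3$, $\Lambda=-2$ and $K=0$, Ref. [3] found the levels $(E-\Lambda)/2=-2.015,\ 2.304,\ 3.954$ by exact diagonalization. All three satisfy Eq. (10) to the quoted precision.

The binding depends on momentum. A branch below the continuum dissolves at the momenta $K_c$ given by

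$$\cos K_c=\begin{cases}(173-8\Lambda)/27, & n=2,\quad 73/4<\Lambda<25,\\[2pt] (80\Lambda-1769)/81, & n=3,\quad 211/10<\Lambda<185/8.\end{cases}\tag{11}$$

Near $K_c$ it exists for $\cos K<\cos K_c$ when $n=2$, and for $\cos K>\cos K_c$ when $n=3$. Its size diverges as $1/|K-K_c|$.

We collide a 1-meson with this exotic meson, using the packets

$$f_1(k')=\sqrt\ell\,w\big(\ell(k'-k)\big),\qquad f_+(K)=\sqrt\ell\,\tilde w\big(\ell(K-K_c)\big).\tag{12}$$

The profiles $w,\tilde w$ are smooth, normalized and compactly supported. The support of $\tilde w$ lies strictly on the bound side of zero. The exotic meson then has size of order $\ell$.

**Theorem 3.** *Let $n$, $\Lambda$ and $K_c$ satisfy Eq. (11). Let $0<k<\pi$, with $\cos(K_c+2k)\ne\cos K_c$ and with $-2\cos k$ not a pole of $\Sigma$. Let $P_{g,\ell}$ be the probability, in the full chain, of*

$$1+(n+3)^+\longrightarrow 1+1+n .$$

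*Then*

$$\lim_{\ell\to\infty}\ \limsup_{g\to0}\ \Big|P_{g,\ell}-\big[1-T_n(k,K_c+k)\big]\Big|=0 .\tag{13}$$

*In the same limit, all remaining probability is elastic.*

The mechanism is a recoil effect. A projectile that passes through both constituents changes only the overall phase of the bound state. A projectile that reflects from the heavy constituent gives the pair an extra momentum $2k$. At the new momentum there is no bound state of comparable size, and the pair falls apart.

This is an impulse approximation in the sense of Chew and Wick [12], which here becomes exact. It differs from atom–dimer scattering near an integrable point, where break-up is a small correction [13].

As an example, take $n=2$, $\Lambda=21$ and the fastest projectile, $k=\pi/2$. This means $h_z=J+23h_x^2/(12J)$. With $K_c=-\arccos(5/27)$, Eq. (7) gives $D=-1$ and $|O|^2=\frac{18}{49}\big(1-\frac{8\sqrt{11}}{27}\big)$. The limiting production probability is

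$$1-\frac{4|O|^2}{4+|O|^4}\approx0.9936 .\tag{14}$$

**Corollary.** *For every $\varepsilon>0$ there are $\Lambda$, fixed incoming packets and $g_0>0$ such that $1+5^+\to1+1+2$ has probability greater than $1-\varepsilon$ for all $0<g<g_0$.*

*Proof.* Let $E_*=-2\cos k_*=(395-\sqrt{157945})/96$, which solves $48E^2-395E-10=0$. Choose $\Lambda=3E_*^2-23E_*+21\approx21.58$. Equation (7) gives $O(E_*,0)=0$, and Eq. (11) is solved by $K_c=-k_*$. Hence $T_2(k,K_c+k)\to0$ as $k\to k_*$. Theorem 3 applies to every $k\ne k_*$ sufficiently close to $k_*$. ∎

*Elastic collisions.—* Two 1-mesons scatter by a pure phase under $H_2$. For momenta $k_1,k_2$, set $p=(k_1-k_2)/2$, $J_K=2\cos\frac{k_1+k_2}2$ and $E=-2J_K\cos p$. For $x_2-x_1\ge3$, the stationary wave is $e^{ik_1x_1+ik_2x_2}+\theta\,e^{ik_2x_1+ik_1x_2}$, with

$$\theta=-e^{-6ip}\,\frac{\Sigma_1+J_Ke^{ip}}{\Sigma_1+J_Ke^{-ip}},\qquad \Sigma_1=\frac{J_K^2}{E-4}+\frac{9}{E-\Lambda-4}.\tag{15}$$

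The second term of $\Sigma_1$ comes from the intermediate 4-meson observed in Ref. [3]. By Theorem 1, $\theta$ is also the limiting phase in the full chain.

*Concluding discussion.—* The Ising chain can turn two stable particles into three with near certainty, at small but nonzero transverse field and with finite wave packets. Theorem 1 also justifies using the second-order model for asymptotic collision probabilities, although the perturbation acts for an infinite time.

The result has three limitations. We give no numerical bounds on how small $g$ or how large $\ell$ must be. Theorem 3 requires a detuning of order $h_x^2/J$ from $h_z=J$. Finally, we have not computed the break-up probability of the three-body state $7^+$ of Ref. [3]. Given the isolated level reported there, Theorem 1 reduces that question to a four-body problem for $H_2$.

## SUPPLEMENTARY MATERIALS

Constants $C$ are independent of $g$. We use the slow time $s=\tau t$.

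*Effective perturbation theory.—* Let $|X|$ be the number of sites in $X$, and $l(X)$ the number of sites in the smallest interval containing it. Expand a translation-invariant interaction $U$, modulo constants, in monomials $\sigma^-_A\sigma^+_B=\prod_{i\in A}\sigma_i^-\prod_{j\in B}\sigma_j^+$. Define

$$\|U\|_\mu=\sum_{\min(A\cup B)=0}|U_{A,B}|\,e^{\mu\,l(A\cup B)} .$$

Two monomials of lengths $l,l'$ overlap for fewer than $l+l'$ relative translations. If they share $o$ sites, their product is a sum of at most $2^o$ monomials. These have coefficients $\pm1$ and length at most $l+l'-o$. Since $2xe^{-\delta x}\le1/\delta$, we get

$$\|[U,U']\|_{\mu-\delta}\le\delta^{-1}\|U\|_\mu\|U'\|_\mu\qquad(\mu-\delta\ge1).\tag{S1}$$

Iterating, $\|\operatorname{ad}_S^jU\|_{\mu-\delta}/j!\le(e\|S\|_\mu/\delta)^j\|U\|_\mu$.

Flipping an up spin changes $H_0$ by $6$, $2$ or $-2$ when it has zero, one or two down neighbours. No single flip is resonant. Two finite-range Schrieffer–Wolff rotations therefore bring $H$ to $H_0+\tau H_2$, with a remainder that is $O(g^3)$ in $\|\cdot\|_3$ by Eq. (S1).

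To compute $H_2$, note first that the two orders of flipping nonadjacent spins cancel on resonance. The resonant adjacent flips are those of Eq. (5). Their amplitudes, in units of $g^2$, are $\frac16-\frac12$, $\frac12+\frac12$ and $-\frac12-\frac12$.

The diagonal shifts per spin, relative to the vacuum and in units of $\tau$, are as follows.

| Down neighbours | 0 | 1 | 2 |
|---|---|---|---|
| Up spin | $0$ | $-1$ | $2$ |
| Down spin | $1$ | $2$ | $-1$ |

The detuning adds $(\Lambda+2)N/2$. An isolated $n$-meson thus has diagonal energy $n\Lambda/2+4(1-\delta_{n1})$, and a gap of one site adds $4$. This is Eq. (4).

*Exact vacuum.—* We remove the remaining vacuum fluctuations by a Newton iteration. The method is that of Refs. [14,15], adapted to $H_0$.

Call an interaction *regular* if all its monomials have both $A$ and $B$ nonempty. Since $H_2$ is Hermitian and annihilates $\Omega$, it is regular. At step $j$, write the Hamiltonian as $H_0+W_j+V_j$. Here $W_j$ is regular, and $V_j$ contains the monomials with $A$ or $B$ empty. Use the norms $\mu_j=1+2^{1-j}$. Initially $\|W_0-\tau H_2\|_3+\|V_0\|_3\le Cg^3$.

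Give translation-invariant coefficient vectors the norm $\|u\|=\sum_{\min X=0}|u(X)|e^{\mu_jl(X)}$. At most $|X|$ translates of a regular monomial act nontrivially on $|X\rangle$. As $H_0\ge2N$,

$$\|W_ju\|\le\|W_j\|_{\mu_j}\|Nu\|\le\tfrac12\|W_j\|_{\mu_j}\|H_0u\|.$$

While $\|W_j\|_{\mu_j}\le1$, a Neumann series solves $(H_0+W_j)u=V_j\Omega$. Put $S_j=\sum_Xu(X)\sigma^-_X-\text{h.c.}$, so that $\|S_j\|_{\mu_j}\le C\|V_j\|_{\mu_j}$.

The interaction $V_j+[S_j,H_0+W_j]$ is Hermitian and annihilates $\Omega$, so it is regular. Conjugating by $e^{S_j}$ and using Eq. (S1) gives

$$\|V_{j+1}\|_{\mu_{j+1}}\le C4^j\|V_j\|_{\mu_j}^2,\qquad \|W_{j+1}-W_j\|_{\mu_{j+1}}\le C2^j\|V_j\|_{\mu_j}.$$

The numbers $C4^{j+1}\|V_j\|_{\mu_j}$ are at most squared at each step. For small $g$ the iteration therefore converges, and $\sum_j2^j\|V_j\|_{\mu_j}\le Cg^3$. This gives Eq. (3), with $W$ regular and $\|W\|_1\le C$.

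A time-dependent interaction with integrable exponential norm generates an automorphism of the quasi-local algebra [16]. Applied to the successive generators, this defines the change of basis. Equation (S1) holds equally for commutators with exponentially localized observables, so the automorphism intertwines the two dynamics.

We work from now on in the Hilbert space spanned by the $|X\rangle$. Both $H_2$ and $W$ satisfy $\sum_Y|Y|\,|U(Y,X)|\le C|X|^2$ and $\sum_Y|U(Y,X)|\le C|X|$. Hermiticity and the Cauchy–Schwarz inequality give

$$\|H_2\psi\|+\|W\psi\|\le C\|N\psi\|\le C\|H_0\psi\| .\tag{S2}$$

Hence $H$ is self-adjoint on the domain of $H_0$, and $\Omega$ is its gapped ground state. Its spectrum lies within $C\tau\mathcal E$ of the classical energies $\mathcal E=0,6,8,10,\dots$.

*Stable particles.—* We prove Theorem 1(i). Fix a large integer $m$. At momentum $K$, a state is a function of shapes $A$ with $\min A=0$. Let $\mathcal B$ be the $\ell^1$ space of such functions with weight $l(A)^m$.

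A regular monomial moves the leftmost down spin by at most its own length. Thus $H_2(K)$, $W(K)$ and their first $m+1$ derivatives are bounded relative to $N$ on $\mathcal B$.

Work locally in $K$, and let $\lambda$ lie on a small circle around $e(K)$. Consider

$$R_0=\big[(H_0-\mathcal E)/\tau+H_2(K)-\lambda\big]^{-1},$$

which is block diagonal in $H_0$.

On the block $\mathcal E$, the number $N$ is bounded. Only polynomially many shapes can be reached in $j$ moves of Eq. (5), and each move changes $l(A)$ by a bounded amount. The Combes–Thomas estimate [17] says that the resolvent kernel of such a bounded finite-range operator decays exponentially in the number of moves, off the spectrum. So $R_0$ is bounded on this block of $\mathcal B$.

On the other blocks, $(H_0-\mathcal E)/\tau$ dominates. There $R_0$ is holomorphic inside the circle, and $NR_0=O(\tau)$.

It follows that $\|WR_0\|\le C$, both on $\mathcal B$ and on $\ell^2$. The Neumann series in $gWR_0$ changes the rank-one Riesz projection by $O(g)$, together with its $K$-derivatives. We obtain an isolated simple eigenvalue $e_g$ and a normalized eigenvector $\varphi_{g,K}\in\mathcal B$. They converge in $C^{m+1}$ as $g\to0$. ∎

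*Scattering states.—* We prove Theorem 1(ii,iii) by Cook's method, as in Ref. [9], keeping all bounds uniform in $g$. A one-particle packet is

$$\psi(s;x+A)=e^{-is\mathcal E/\tau}\int\frac{dK}{2\pi}\,f(K)\,e^{iKx-ise_g(K)}\varphi_{g,K}(A).$$

Enlarge the velocity intervals slightly to intervals $I_i$ with disjoint closures. For $x\notin sI_i$, integration by parts gives $\|\psi_i(s;x+\cdot)\|_{\mathcal B}\le C(|x|+|s|)^{-m}$. Consequently

$$\sum_X|X|\,|\psi_i(s;X)|\le C(1+|s|).\tag{S3}$$

Configurations with $\min X\notin sI_i$ or $l(X)>\sqrt{|s|}$ contribute only $O(|s|^{(3-m)/2})$ to this sum.

The large operator $H_0/\tau$ obeys the Leibniz rule for $\star$ exactly, so it creates no error. Now let $U=H_2+gW$, and let $X_1,\dots,X_\nu$ have mutual distances at least $\delta$. Only monomials of length at least $\delta$ can violate the Leibniz rule. Therefore

$$\Big\|U(X_1\star\cdots\star X_\nu)-\sum_iX_1\star\cdots\star UX_i\star\cdots\star X_\nu\Big\|_{\ell^1}\le Ce^{-\delta}\sum_i|X_i| .\tag{S4}$$

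Put $\Phi_g(s)=\psi_1(s)\star\cdots\star\psi_\nu(s)$. Outside the small tails identified above, $\delta$ grows linearly with $|s|$. For $m$ large enough, Eqs. (S3) and (S4) give $\|(i\partial_s-H/\tau)\Phi_g(s)\|\le Cs^{-2}$. Hence the limits (6) exist, and

$$\|\Psi^\pm_g-e^{isH/\tau}\Phi_g(s)\|\le C/|s|\qquad(\pm s\ge1).\tag{S5}$$

The same argument applies to $H_2$.

After the tails are removed, every configuration splits uniquely into groups of length at most $\sqrt{|s|}$, separated by distances proportional to $|s|$. The scalar product of two such states therefore tends to zero if their particle numbers differ. Otherwise it tends to $\sum_\pi\prod_i\langle\psi_i,\psi'_{\pi(i)}\rangle$, summed over permutations. This proves (ii).

At fixed $s$, part (i) gives $\Phi_g(s)=e^{-is\mathcal E_{\rm tot}/\tau}[\Phi_0(s)+o(1)]$. The vector $\Phi_0(s)$ lies in the eigenspace $H_0=\mathcal E_{\rm tot}$. By Duhamel's formula and Eq. (S2), omitting $gW$ changes its evolution by $O(g)$. Thus $e^{isH/\tau}\Phi_g(s)\to e^{isH_2}\Phi_0(s)$. The uniform bound (S5) now proves (iii). ∎

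*Two-meson amplitudes.—* From here on, energies are measured from the diagonal energies of the separated constituents.

Let the target begin at site $y$, and let $d$ up spins separate it from the 1-meson. Write the amplitude as $e^{iK(y-3)}a_d$ when the 1-meson is on the left, and as $e^{iKy}b_d$ when it is on the right. An $(n+3)$-meson beginning at $y$ has amplitude $e^{iKy}c_0$. For $n=3$, the configurations $11011$ and $110011$ have amplitudes $e^{iKy}c_1$ and $e^{iKy}c_2$. More distant 2+2 configurations decouple, at energy $4$.

With $u_d=(a_d,b_d)^{\mathsf T}$, Eqs. (4) and (5) give

$$Eu_d=-u_{d-1}-u_{d+1}-3c_0\,\delta_{d2}\,(1,1)^{\mathsf T}\qquad(d\ge2).$$

For $n=2$, the contact equations are

$$\begin{gathered}(E-4)a_1=-a_2+3e^{iK}b_1,\qquad (E-4)b_1=-b_2+3e^{-iK}a_1,\\ (E-\Lambda)c_0=-3(a_2+b_2).\end{gathered}$$

For $n=3$, they are

$$\begin{gathered}(E-4)a_1=-a_2+3e^{iK}c_1,\qquad (E-4)b_1=-b_2+3c_1,\\ (E-8)c_1=3(e^{-iK}a_1+b_1),\qquad (E-4)c_2=-3c_0,\\ (E-\Lambda)c_0=-3(a_2+b_2+c_2).\end{gathered}$$

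Eliminating $u_1$ and the $c_j$ yields $Eu_2+u_3=\Sigma u_2$, with $\Sigma$ as in Eqs. (7) and (8). For $d\ge2$, substitute $u_d=e^{-ik(d-2)}u_{\rm in}+e^{ik(d-2)}u_{\rm out}$. Then

$$u_{\rm out}=-(\Sigma+e^{-ik})^{-1}(\Sigma+e^{ik})\,u_{\rm in}.\tag{S6}$$

This matrix is unitary, and its off-diagonal element gives Eq. (9). The substitution $u_d=z^{d-2}u_2$ gives Eq. (10).

For two 1-mesons, the relative hopping is $-J_K$. The gap-one and fused configurations have energies $4$ and $\Lambda+4$. The same elimination gives Eq. (15).

At fixed $K$, the contact is a finite-rank perturbation of free half-lines. Equation (S6) is therefore the scattering matrix of $H_2$ for almost every $k$. Theorem 1 transfers the probabilities to the full chain.

It remains to exclude other channels. Three particles need energy at least $18-o(1)$, while the incoming energy is $14+o(1)$ or $16+o(1)$. One-particle states are orthogonal to two-particle states. The only other candidate is $1+3\to2+2$. Its reduced energy is $4+o(1)$, whereas the incoming one is at most $2+o(1)$. This proves Theorem 2. ∎

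*Exotic meson bound states.—* At the lower band edge $E=-2$, Eqs. (7) and (8) give

$$\det(\Sigma+1)=\begin{cases}\dfrac{2(\cos K-\cos K_c)}{\Lambda+2},&n=2,\\[8pt] \dfrac{9(\cos K_c-\cos K)}{14(\Lambda+1/2)},&n=3.\end{cases}\tag{S7}$$

In the ranges (11), $D+1>0$ at this energy. So at $K_c$ the eigenvalue $D-|O|$ is simple and equals $-1$. Its $K$-derivative is nonzero because $\sin K_c\ne0$.

Put $z=e^{-\kappa}$. The function $D-|O|+e^\kappa$ has $\kappa$-derivative $1$ at $\kappa=0$. By the implicit function theorem it vanishes on an analytic curve $\kappa(K)$, which has a simple zero at $K_c$. Where $\kappa>0$, the energy $-2\cosh\kappa$ is an isolated simple eigenvalue, and hence a particle.

The normalized wave function is $\sqrt\kappa\,e^{-\kappa d}$ times a two-component vector analytic in $K$. The contact amplitudes are $O(\sqrt\kappa)$.

*Break-up probability.—* We prove Theorem 3, first for $H_2$. The idea is to join exact two-body solutions along classical rays, as in McGuire's construction [18], and to bound the error. Set

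$$v=2\sin k,\qquad K'=K_c+2k,\qquad s_\ell=\ell^{5/4}.$$

The projectile is at $x$, the heavy constituent at $y$ and the light constituent at $z$. Throughout, $o(1)$ refers to the Hilbert-space norm as $\ell\to\infty$.

**Step 1: two kinds of slow pair states.** The first kind is the incoming exotic meson $\chi(s)$. In Eq. (12), $\ell\kappa(K)$ converges to a positive function on the support of $\tilde w$. Dominated convergence gives

$$\chi(0)=\ell^{-1}e^{iK_cy}\,\Gamma(y/\ell,z/\ell)+o(1).\tag{S8}$$

The function $\Gamma$ is piecewise continuous, decays rapidly and has unit $L^2$ norm.

The second kind is an outgoing $1+n$ scattering state $\chi'(s)$, with packets $\sqrt\ell\,w_1(\ell p)$ and $\sqrt\ell\,w_2(\ell(q-K'))$. The profiles are smooth and compactly supported. The support of $w_1$ lies strictly on one side of zero.

By Eq. (S7) and the hypothesis on $K'$, the matrix $\Sigma(-2,K')+1$ is invertible. The matrix (S6) is thus analytic near $p=0$ and tends to $-1$ there. It follows that

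$$\chi'(0)=\ell^{-1}e^{iK'y}\,\Gamma'(y/\ell,z/\ell)+o(1),$$

where

$$\Gamma'(\eta,\zeta)=\int\frac{d\hat p\,d\hat q}{(2\pi)^2}\,w_1(\hat p)\,w_2(\hat q)\,e^{i(\hat p+\hat q)\eta}\;2i\sin\big(\hat p(\zeta-\eta)\big)\,\mathbf 1_{\hat p(\zeta-\eta)>0}.\tag{S9}$$

This is a Fourier transform in $\eta$ combined with a sine transform on each half-line of $\zeta-\eta$. Both are unitary. The functions $\Gamma'$ therefore span a dense subspace of $L^2(\mathbb R^2)$.

Both kinds of pair have energy $-2+O(\ell^{-2})$. For $|s|\le s_\ell$ they evolve by the phase $e^{2is}$, up to $O(\ell^{-3/4})$. To the same accuracy, a projectile packet $\psi(s)$ of momentum $\pm k+O(1/\ell)$ translates rigidly.

**Step 2: early and late times.** Let $|s|\ge s_\ell$, and let $\chi$ denote either kind of pair. Consider the part of $\psi(s)$ within distance $v|s|/2$ of the origin. Consider also the part of $\chi(s)$ with a down spin beyond $v|s|/4$. Both have $\ell^1$ norm $O(|s|^{-m})$ for every $m$, uniformly in large $\ell$.

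Indeed, the pair's group velocities are $O(1/\ell)$, so each integration by parts in momentum gains a factor $\ell/|s|\le|s|^{-1/5}$. The bound-state tail is $O(e^{-c|s|/\ell})$ for some $c>0$. All prefactors are polynomial in $|s|$.

Equation (S4) now gives

$$\lim_{s\to\pm\infty}e^{isH_2}\,\psi(s)\star\chi(s)=e^{\pm is_\ell H_2}\,\psi(\pm s_\ell)\star\chi(\pm s_\ell)+o(1).\tag{S10}$$

For the exotic meson, the left side is the two-particle state $\Psi_0^\pm$ with packets (12).

For a pair $\chi'$ and $s\to+\infty$, it is an outgoing $1+1+n$ state. To see this, note that $\chi'(s)$ approaches the product of its two free packets in norm. Moreover, $\star$ acts as a tensor product on the separated regions above.

**Step 3: the collision.** Let $\check w$ be the spatial envelope of the projectile. Approximate $\check w(\xi)\Gamma(\eta,\zeta)$ within $\varepsilon$ in $L^2$ by a function $F\in C_c^\infty(\mathbb R^3)$ that vanishes near $\eta=\zeta$.

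Let $\mathsf r,\mathsf t$ be the amplitudes of the stationary $1+n$ solution with incoming wave $e^{ikx+iK_cy}$. Its reflected wave is $\mathsf r\,e^{-ikx+iK'y}$, and $|\mathsf t|^2=T_n(k,K_c+k)$. Let $\theta$ be the phase (15) for momenta $(k,0)$.

On configurations with all gaps at least two, define

$$\begin{aligned}\Theta(s)=\ell^{-3/2}e^{2is(1+\cos k)}\sum_{x,y,z}\Big[&\alpha\,e^{ikx+iK_cy}F\Big(\frac{x-vs}\ell,\frac y\ell,\frac z\ell\Big)\\ +\,&\beta\,e^{-ikx+iK'y}F\Big(\frac{2y-x-vs}\ell,\frac y\ell,\frac z\ell\Big)\Big]|x,z;y\rangle .\end{aligned}$$

Here $|x,z;y\rangle=|z,x;y\rangle$, because the two 1-mesons are identical. The coefficients depend on the ordering:

| Ordering | $\alpha$ | $\beta$ |
|---|---|---|
| $x<z<y$ | $1$ | $\theta^2\mathsf r$ |
| $z<x<y$ | $\theta$ | $\theta\mathsf r$ |
| $z<y<x$ | $\theta\mathsf t$ | $0$ |
| $x<y<z$ | $1$ | $\mathsf r$ |
| $y<x<z$ | $\mathsf t$ | $0$ |
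| $y<z<x$ | $\theta\mathsf t$ | $0$ |

Across $x=y$, these coefficients form a multiple of the exact $1+n$ solution. Across $x=z$, each of the two waves forms a multiple of the exact $1+1$ solution. By parity, the same $\theta$ applies to momentum $-k$.

On contact configurations, assign the contact amplitudes of these two-body solutions, multiplied by their envelopes at the contact point. Since $F$ vanishes near $\eta=\zeta$, the third meson is always at a distance of order $\ell$. No three-body contact occurs.

We now estimate $(i\partial_s-H_2)\Theta$ in two regions.

- Away from contacts, the zeroth- and first-order Taylor terms cancel, because the group velocities are $(\pm v,0,0)$. The residual is $O(\ell^{-7/2})$ on $O(\ell^3)$ configurations. Its norm is $O(\ell^{-2})$.
- Within a bounded distance of a contact, the matching envelopes agree up to $O(1/\ell)$. Freezing them gives an exact stationary solution. The residual is $O(\ell^{-5/2})$ on $O(\ell^2)$ configurations. Its norm is $O(\ell^{-3/2})$.

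Both bounds are uniform in $s$. Duhamel's formula gives

$$e^{-2is_\ell H_2}\,\Theta(-s_\ell)=\Theta(s_\ell)+O(\ell^{-1/4}).\tag{S11}$$

At $s=-s_\ell$, only the term with $\alpha=1$ is present. At $s=s_\ell$, there is a transmitted term and a reflected term $\rho$. The transmitted coefficient is $\theta\mathsf t$ on *both* sides of $z=y$, so this term reproduces the original exotic meson. Combining Eqs. (S8), (S10) and (S11),

$$\Psi_0^-=\theta\mathsf t\,\Psi_0^++e^{is_\ell H_2}\rho+O(\varepsilon)+o(1).\tag{S12}$$

The map $\xi\mapsto2\eta-\xi$ preserves measure, and $|\theta|=1$. Hence $\|\rho\|=|\mathsf r|+O(\varepsilon)+o(1)$.

**Step 4: the reflected term contains three free particles.** Up to a phase, $\rho$ has the carrier wave $e^{-ikx+iK'y}$. In the variables $\big((x+vs_\ell)/\ell,\,y/\ell,\,z/\ell\big)$, its envelope is smooth, compactly supported and independent of $\ell$.

By the density established after Eq. (S9), this envelope lies within $\varepsilon$ of a finite sum $\sum_j\check w_j\,\Gamma'_j$. Each $\check w_j$ can be taken as the Fourier transform of a smooth, compactly supported profile. By Step 1 and Eq. (S10),

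$$e^{is_\ell H_2}\rho=\Xi_0^++O(\varepsilon)+o(1),$$

where $\Xi_0^+$ is a finite sum of outgoing $1+1+n$ states. For large $\ell$, each of these has three disjoint velocity intervals.

Finally, fix $\ell$ and apply Theorem 1(iii) to the finitely many states involved. In the full chain,

$$\Psi_g^-=\theta\mathsf t\,\Psi_g^++\Xi_g^++\text{error},$$

and the limit superior of the error norm as $g\to0$ is $O(\varepsilon)+o(1)$. By Theorem 1(ii), the two terms belong to orthogonal channels. Letting $\ell\to\infty$ and then $\varepsilon\to0$ gives the elastic probability $|\mathsf t|^2$. The production probability is $|\mathsf r|^2=1-T_n(k,K_c+k)$. ∎
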